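\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\fp}{\mathrm{fp}\!\!\int}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\large\bf On the Two-Loop Schwinger Expansion\\ in a Constant Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract}
\begin{quotation}
\noindent
A master formula is derived for the imaginary part of the irreducible two-loop Euler-Heisenberg Lagrangian of spinor QED. It gives the prefactor of every Schwinger exponential to all orders in the weak-field expansion, for any ratio of parallel magnetic and electric fields. The applications include four new orders in the purely electric case, a closed generating function for all logarithmic terms, and the corrections to the large-order growth of the weak-field coefficients. The first correction to the factor $\alpha\pi$ of the leading exponential is of order $E\ln E$, and not $\sqrt E$ as had been inferred from a numerical fit.
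\end{quotation}

\section{Introduction}

The two-loop Euler-Heisenberg Lagrangian is known as a two-parameter integral. It was first obtained by Ritus \cite{ritus,ritus98}. Schubert's report \cite{source} presents its worldline form for a magnetic field \cite{rss}, which was extended to a general constant field in \cite{ks}. The integrals can be done for a self-dual field \cite{sd}, and closed formulas exist for the weak-field coefficients in a purely magnetic or electric field \cite{dhrs}.

Much less is known about the imaginary part, which gives the radiative correction to the vacuum decay rate. With $\beta=eE/m^2$ one writes
\begin{equation}
\Im{\cal L}^{(2)}=\alpha\pi\,\frac{(eE)^2}{8\pi^3}\,W,\qquad
W\sim\sum_{k\ge1}K_k(\beta)\,e^{-k\pi/\beta}.
\label{defK}
\end{equation}
For a purely electric field, Lebedev and Ritus \cite{lr} extracted this decomposition from the singularities of the double integral. Their weak-field result, as summarized in \cite{ritus98}, is
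\begin{equation}
K_k=-\frac1{2\sqrt{k\beta}}\sum_{j=1}^{k-1}\frac1{\sqrt{j(k-j)}}+1+o(1).
\label{LR}
\end{equation}
For $k=1$ this is the first-order term of the conjectured factor $e^{\alpha\pi}$ \cite{lr,aam}. To our knowledge no further term has been derived; see the reviews \cite{hrs,taya}. The corrections to $K_1$ have instead been studied numerically. Dunne and Schubert \cite{ds} fitted 16 weak-field coefficients and found $K_1\approx1-0.44\sqrt{2\beta/\pi}$. Dunne and Harris \cite{dh} carried out a Borel analysis of 50 coefficients, and pointed out that the one-loop poles turn into branch points.

In the present paper we determine these branch points analytically, and obtain:
i) a master formula for all $K_k$ to all orders in $\beta$ in a general constant field, eq.~(\ref{master});
ii) the explicit $K_k$ through order $\beta^2$ in an electric field, eq.~(\ref{KE});
iii) all logarithmic terms, and the generalization of (\ref{LR}) to parallel fields, eqs.~(\ref{logs}) and (\ref{KH});
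iv) the subleading large-order behaviour of the magnetic weak-field coefficients, eq.~(\ref{an}).
Our only input is Ritus' integral. The reducible two-loop diagram \cite{gk} is a product of one-loop quantities and is not included.

\section{The Two-Loop Integrand in a Constant Field}

Let $E>0$ and $H\ge0$ be the electric and magnetic fields in a frame where they are parallel. We measure proper times in units of $1/eE$, and set
\begin{gather}
x=1/\beta,\qquad r=H/E,\qquad c(s)=\cot s,\qquad h(s)=r\coth rs,\nonumber\\
T=s+t,\qquad A=c(s)+c(t),\qquad B=h(s)+h(t).
\end{gather}
Here $s,t$ are the proper times of the two electron lines, and $h(s)=1/s$ for $r=0$. Without an argument, $c,h$ and their derivatives $c',h'$ are taken at $T$. The inverses $1/A$ and $1/B$ are the worldline Green's functions $G^z_{Bab}$ of \cite{source} for the electric and the magnetic plane. The ratio $r$ is held fixed throughout.

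After rotation of the proper times, Ritus' on-shell renormalized result \cite{ritus,ritus98} can be written as follows (see \cite{dh} for the magnetic case):
\begin{align}
{\cal L}^{(2)}&=\frac{\alpha(eE)^2}{16\pi^3}\int_0^{\infty e^{i\phi}}\!dT\,e^{-xT}\,[\Psi(T)-\Psi_0(T)],
\qquad 0<\phi<\frac\pi2,\label{L2}\\
\Psi&=\fp_0^T\!ds\,F+2\lambda\kappa,\qquad
\kappa=\Big(2x-\frac12\partial_T\Big)(ch),\qquad
\lambda=\ln x+\gamma-\frac56,\label{Psi}\\
F&=2x\,[c(s)c(t)h(s)h(t)+r^2]\,I-c'(s)c'(t)\,[h(s)h(t)-r^2]\,\partial_AI\nonumber\\
&\quad-h'(s)h'(t)\,[c(s)c(t)+1]\,\partial_BI,\qquad\qquad I=\frac{\ln(B/A)}{B-A}.
\end{align}
The finite part fp is obtained by cutting off a distance $\delta$ at both ends and dropping $\ln\delta$ and negative powers of $\delta$. In (\ref{Psi}) only $\ln\delta$ occurs, since $F\simeq\kappa/s$ at $s=0$. The term $2\lambda\kappa$ comes from mass renormalization, and $\gamma$ is Euler's constant. $\Psi_0$ consists of the terms of order zero and two in the fields. It is real and regular for $T>0$, and does not affect the imaginary part.

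For $s,t$ in the open first quadrant one has $\Im A<0$ and $\Re B>0$. The logarithm $\ell=\ln(B/A)$ means $\ln B-\ln A$ with principal values. It vanishes wherever $A=B$, so that $F$ is holomorphic there.

The addition theorems give
\[
c(s)c(t)=1+cA,\quad c'(s)c'(t)=-c'A^2,\quad h(s)h(t)=hB-r^2,\quad h'(s)h'(t)=-h'B^2.
\]
In terms of $z=A/(B-A)$, for which $B/A=1+1/z$, the integrand becomes
\begin{align}
F={}&2x\,[c(hB-r^2)z+h(1+z)]\,\ell+c'(hB-2r^2)\,z(z\ell-1)\nonumber\\
&-h'\,[cBz+2(1+z)]\,[(1+z)\ell-1].
\label{F}
\end{align}
The coefficient of $\ell$ is
\begin{equation}
R=2x\,[c(hB-r^2)z+h(1+z)]+c'(hB-2r^2)z^2-h'\,[cBz+2(1+z)](1+z).
\label{R}
\end{equation}
It depends on $s$ only through the four functions $z,z^2,Bz,Bz^2$, which are symmetric under $s\leftrightarrow t$.

We will need these functions near $s=0$. With $d=c-h$ and $f=1+r^2$,
\begin{equation}
\frac1B=s-hs^2+\frac23r^2s^3+\dots,\qquad
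-\frac1{Bz}=\frac1B-\frac1A=d\,s^2+\frac{2f}3s^3-\frac{c+r^2h}3s^4+\dots
\label{small}
\end{equation}
Their residues at $s=0$ are therefore
\begin{align}
\Res z&=-\frac1d,&\Res z^2&=-\frac{2h}{d^2}-\frac{4f}{3d^3},\nonumber\\
\Res Bz&=\frac{2f}{3d^2},&\Res Bz^2&=\frac{2f}{3d^2}+\frac{2fh}{d^3}+\frac{4f^2}{3d^4}.
\label{res}
\end{align}

\section{The Imaginary Part (Branch Cuts)}

Moving the contour in (\ref{L2}) down to the real axis, we have
\begin{equation}
W=\frac12\int_0^\infty dT\,e^{-xT}\rho(T),\qquad \rho(T)=\frac1\pi\Im\Psi(T+i0),
\end{equation}
where $\rho$ is a distribution. Only a finite part of the contour needs to be moved at a time, since the part with $\Re T\ge T_1$ is of order $e^{-xT_1}$ up to powers of $x$.

Let $T>0$ not be a multiple of $\pi$. Then $B>0$, and $A$ is real and has no zeros. At the poles of $A$ inside $(0,T)$ one has $z=-1$, and $F$ is only logarithmically singular. Moreover $\Im\ell=\pi$ where $A<0$, and $\Im\ell=0$ elsewhere. Hence
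\begin{equation}
\rho(T)=\int_{A<0}ds\,R.
\label{rho}
\end{equation}
In particular $\rho=0$ for $T<\pi$.

Now fix $k\ge1$ and put $\tau=k\pi$, $T=\tau+\ep$, $b=h(\tau)$. Then
\begin{equation}
A=-\frac{\sin\ep}{\sin s\,\sin(s-\ep)},\qquad z=-\frac{\sin\ep}N,\qquad N=\sin\ep+B\sin s\,\sin(s-\ep).
\label{N}
\end{equation}
For small $\ep<0$, the region $A<0$ consists of $k-1$ short intervals, and $\rho$ equals
\[
\sigma_k(\ep)=\sum_{j=1}^{k-1}\int_{j\pi+\ep}^{j\pi}ds\,R.
\]
After the substitution $s=j\pi+\ep y$, $0\le y\le1$, both $B$ and $z$ are holomorphic in $\ep$. Thus $\sigma_k$ is meromorphic at $\ep=0$, with at most a simple pole, and the same formula continues it to $\ep>0$. There the region $A<0$ consists of the intervals $((j-1)\pi+\ep,\,j\pi)$, $j=1,\dots,k$. Subtracting $\sigma_k$ exactly fills the gaps between them, so that for small $\ep\ne0$
\begin{equation}
\rho=\sigma_k(\ep)+\Theta(\ep)\rho_k(\ep),\qquad \rho_k(\ep)=\int_\ep^{k\pi}ds\,R.
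\label{rhok}
\end{equation}

This also gives (\ref{defK}) a precise meaning. The term $\sigma_k$, taken as a principal value, continues the contribution of the lower thresholds. The distribution $\rho-\sigma_k$ is supported on $\ep\ge0$, and $K_k$ is the asymptotic series of $\frac12\int d\ep\,e^{-x\ep}(\rho-\sigma_k)$, taken over a neighbourhood of $\ep=0$. Since $\sigma_1=0$, $K_1$ is the ordinary asymptotic expansion of $e^{\pi x}W$.

To expand $\rho_k$ we locate the poles of $R$ near the interval $[0,\tau]$. At $\ep=0$, $N=B\sin^2s$ has simple zeros at the two ends and double zeros at $s=j\pi$, $0<j<k$. For small $\ep$ the simple zeros stay exactly at $s=0$ and $t=0$. By the Weierstrass preparation theorem, each double zero splits into a pair
\[
s_j^\pm=j\pi\pm i\sqrt{\ep/B_j}+O(\ep),\qquad B_j=h(j\pi)+h((k-j)\pi).
\]
These are convergent series in $\sqrt\ep$, exchanged by $\sqrt\ep\to-\sqrt\ep$. For $\ep>0$ and $P=1,z,z^2,Bz$ or $Bz^2$, Cauchy's theorem gives
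\begin{equation}
\int_\ep^\tau ds\,P=[P]+\sum_{j=1}^{k-1}\{P\}_j,\qquad
\{P\}_j=\pi i\Big(\Res_{s_j^+}-\Res_{s_j^-}\Big)P.
\label{split}
\end{equation}
Here $[P]$ is the average of the two integrals that pass above and below the interior points $j\pi$ on small fixed semicircles. Each $\{P\}_j$ is odd in $\sqrt\ep$ and is $O(\sqrt\ep)$.

To compute $[P]$, let $P=\sum_{n\ge-3}P_n(\ep)s^n$ be the Laurent series at $s=0$. It converges in a punctured disc independent of $\ep$, and $P_{-2}=O(\ep)$, $P_{-3}=O(\ep^2)$. Put $s=\theta+\ep/2$, and cut the path at $\theta=\theta_0$ and $\theta=\tau-\theta_0$, with $\theta_0$ small and fixed. The middle piece is holomorphic in $\ep$ and can be expanded under the integral sign. Each end piece equals $\sum_nP_n\int_\ep^{\theta_0+\ep/2}s^nds$, which is holomorphic apart from the term $-P_{-1}\ln\ep$. The total does not depend on $\theta_0$, so at each order in $\ep$ we may keep just the terms free of $\theta_0$. This yields the rule
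\begin{equation}
[P]=\fp_0^\tau d\theta\,P\Big|_{\rm expanded\ in\ \ep}+2\sum_nP_n(\ep)\,e_n,
\label{rule}
\end{equation}
where the interior poles are again passed symmetrically, and
\[
e_{-3}=\frac1{2\ep^2},\quad e_{-2}=\frac1\ep,\quad e_{-1}=-\ln\ep,\quad
e_n=(2^{-n-1}-1)\frac{\ep^{n+1}}{n+1}\quad(n\ge0).
\]
The coefficients in (\ref{R}) have at most double poles in $\ep$. We conclude that
\begin{equation}
\rho_k=\frac{u(\ep)}{\ep^2}+g(T)\ln\ep+\frac{w(\ep)}{\ep^{3/2}},\qquad g=-2\Res_{s=0}R,
\label{struct}
\end{equation}
with convergent real power series $u,w$. The function $g$ is given explicitly by (\ref{R}) and (\ref{res}), and is regular at $\ep=0$ because $1/d=\ep+O(\ep^2)$. For $k=1$ there are no interior points, and $w=0$.

\section{The Imaginary Part (Poles)}

It remains to find the part of $\rho$ supported at $\ep=0$. Define $\Omega$ in a small upper half disc by
\begin{equation}
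\Psi=i\pi\sigma_k+\Omega-\frac u{\ep^2}\ln(-\ep)-\frac g2\ln^2(-\ep)-\pi w\,(-\ep)^{-3/2}.
\label{local}
\end{equation}
By (\ref{rhok}) and (\ref{struct}), $\Omega$ is real for real $\ep\neq0$. It thus extends to the punctured disc by reflection.

The singularity of $\Omega$ is at most a pole. Indeed, on the straight path from $0$ to $T$, the ratio $B/A=B\sin s\sin t/\sin T$ and its inverse are bounded by powers of $1/\Im T$. The same holds for $(B/A-1)/st$, and $\arg(B/A)$ lies in $(-\pi/2,3\pi/2)$. By (\ref{F}), $\Psi$ is then bounded by a power of $1/\Im T$, and $\Omega$ by a power of $1/|\Im\ep|$. The mean value inequality for $\ln|\Omega|$ on discs of radius $|\ep|/2$ turns this into a bound by a power of $1/|\ep|$.

It therefore suffices to calculate $\Re\Psi$ for $\ep\to0^+$ with an error $o(1/\ep)$.

The interior points $j\pi$ can be bypassed. In the upper half of a small fixed disc around $j\pi$, the ratio $B/A$ has no zeros and equals $1$ only at $s_j^+$. Choose there the branch of $\ell$ that vanishes at $s_j^+$. This leaves $\Re F$ on the real axis unchanged, and makes $F$ holomorphic in the half disc. We may thus integrate along the semicircle, on which $z=O(\ep)$ and $\ell=O(\ln\ep)$.

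Now cut the path at $s=\eta$ and $t=\eta$, with $\eta=\ep^{1/3}$. On the end piece $0<s<\eta$ we use the variable $v=-1/z=N/\sin\ep$, so that $\Re\ell=\ln|1-v|$. Since $N$ is a regular local coordinate and $\Res Bz=O(\ep^2)$, we have
\begin{equation}
B\,ds=\frac{dv}v\,\big[1+O(\ep^2v+\ep^2v^2)\big],\qquad ds=\ep\,dv\,[1+O(\eta)].
\end{equation}
By (\ref{small}) the lower limit is $v=d\,\delta$, with $\ln d=-\ln\ep-b\ep+O(\ep^2)$. The upper limit $V$ satisfies $1/V=\ep/\eta-b\ep+O(\ep\eta)$. The required primitives are
\begin{align*}
\Re\!\int\frac{dv}v\,z\ell&=\frac{1-v}v\ln|1-v|+\ln v,\\
\Re\!\int\frac{dv}v\,z(z\ell-1)&=\frac{v^2-1}{2v^2}\ln|1-v|-\frac1{2v}-\frac12\ln v,\\
\Re\!\int dv\,z(z\ell-1)&=\frac{v-1}v\ln|1-v|.
\end{align*}
For $v\to0$ they behave as $\ln v-1$, $\frac14-\frac12\ln v$ and $1$. At $v=V$ they equal $o(1)$, $-1/V+o(\ep)$ and $\ln V+o(1)$.

On the middle piece, the terms of second order in $z$ contribute $O(\ep^2\eta^{-2}\ln\ep)=o(\ep)$, and the integral of $Bz\ell$ is $o(1)$. Up to $o(\ep)$, the remaining terms are
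\[
-\Re\!\int A\,ds=\frac{2\ep}\eta,\qquad -\Re\!\int\frac AB\,ds=\ep\,(\mu_k-2\ln\eta),
\]
where
\begin{equation}
\mu_k=\fp_0^\tau\frac{d\theta}{[h(\theta)+h(\tau-\theta)]\sin^2\theta}.
\end{equation}
Adding the three pieces, $\eta$ drops out:
\begin{align}
X_1&=\Re\fp ds\,Bz\ell=2+2\ln\ep+o(1),\nonumber\\
X_2&=\Re\fp ds\,Bz(z\ell-1)=-\tfrac12-\ln\ep+b\ep+o(\ep),\\
X_3&=\Re\!\int ds\,z(z\ell-1)=\ep\,(\mu_k-2-2\ln\ep)+o(\ep).\nonumber
\end{align}
The same splitting shows that $\Re\int z\ell\,ds=o(1)$, and that the terms of (\ref{F}) without a factor $c$ or $c'$ contribute $O(\ln\ep)$. Thus
\[
\Re\Psi=2xch\,X_1+c'(hX_2-2r^2X_3)-h'c\,(X_1+X_2)+2\lambda\kappa+o(1/\ep).
\]
Using $h'+h^2=r^2$, this becomes
\begin{equation}
\Re\Psi=\frac b{\ep^2}\Big(\lambda+\frac12+\ln\ep\Big)+\frac{4xb}\ep(\lambda+1+\ln\ep)
+\frac{r^2}\ep(2\mu_k-5-4\ln\ep)+o(1/\ep).
\label{poles}
\end{equation}

Comparison with (\ref{local}) fixes the principal parts of both $\Omega$ and $u/\ep^2$. Together they enter $\Psi$ as the right hand side of (\ref{poles}), with $\ln\ep$ replaced by $\ln(-\ep)$. Their contribution follows from Hankel's formula
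\[
\frac1\pi\,\Im\!\int d\ep\,e^{-x\ep}(-\ep-i0)^p=\frac{x^{-p-1}}{\Gamma(-p)}
\]
and its $p$-derivative. With $\chi=\ln x+\gamma$, the functions $\ep^{-1}$, $\ep^{-1}\ln(-\ep)$, $\ep^{-2}$, $\ep^{-2}\ln(-\ep)$ are mapped to $-1$, $\chi$, $x$, $x(1-\chi)$. The contribution to $2K_k$ is
\[
3bx\Big(\chi-\lambda-\frac56\Big)+r^2(5-2\mu_k-4\chi).
\]
The first term vanishes by (\ref{Psi}). This confirms, for all $k$ and $r$, Ritus' observation \cite{ritus98} that the exponents contain the physical mass.

The other terms of (\ref{local}) are handled by Watson's lemma. We arrive at the master formula
\begin{equation}
\boxed{\;K_k\sim\frac12\int_0d\ep\,e^{-x\ep}\bigg[\int_\ep^{k\pi}\!ds\,R+\frac b{\ep^2}+\frac{4(xb-r^2)}\ep\bigg]
+r^2\Big(\frac52-\mu_k-2\chi\Big).\;}
\label{master}
\end{equation}
The two subtractions remove the integer-order poles of $\rho_k$. The $\ep$-integral is done term by term, using $\ep^p\to\Gamma(p+1)\beta^{p+1}$ (also for $p=-3/2$) and its $p$-derivative. Eqs.~(\ref{split}) and (\ref{rule}) supply the terms to any order.

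By (\ref{struct}), $K_k$ contains integer powers of $\beta$, integer powers times a single $\ln\beta$, and half-integer powers without logarithms. For $k=1$ there are no half-integer powers at any order.

\section{The Purely Electric Field}

For $r=0$ we have $h=1/T$ and $B=T/st$, and
\begin{equation}
R=\frac{2x}T\,(1+z+Bz\cot\ep)+\frac{2(1+z)^2+(Bz+Bz^2)\cot\ep}{T^2}-\frac{Bz^2}{T\sin^2\ep}.
\label{RE}
\end{equation}

\paragraph{Integer powers.}
In the first term of (\ref{rule}) we insert $z=\sum_{n\ge1}(A/B)^n$, with
\[
A=-\frac{\sin\ep}{\sin^2\theta-\sin^2(\ep/2)},\qquad
\frac1B=\frac{\theta(\tau-\theta)+\tau\ep/2+\ep^2/4}T.
\]
This leads to the integrals
\[
M_{jn}=\frac1\tau\,\fp_0^\tau d\theta\,\frac{[\theta(\tau-\theta)]^j}{\sin^{2n}\theta}.
\]
They are reduced to $n=1$ by
\[
2n(2n+1)\sin^{-2n-2}\theta=(\partial_\theta^2+4n^2)\sin^{-2n}\theta
\]
and two partial integrations. If $p_i$ and $\omega_i$ are the Laurent coefficients at $\theta=0$ of the numerator and of $\sin^{-2n}\theta$, the boundary terms add up to $2\sum_{i\,\rm odd}(2i-1)p_i\,\omega_{1-i}$. For $n=1$ one uses
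\[
\sin^{-2}\theta=-\partial_\theta^2\ln|\sin\theta|,\qquad \ln|\sin\theta|=-\ln2-\sum_{i\ge1}\frac{\cos2i\theta}i.
\]
Apart from $\pi$ and $\gamma$, the only transcendental constants at any order are therefore $\ln2$ and the odd zeta values $\zeta_3,\zeta_5,\dots$ With $l=1-\ln2$ one finds $M_{0n}=0$ and
\begin{gather*}
M_{11}=2l,\qquad M_{12}=\frac19+\frac{4l}3,\qquad M_{21}=6\zeta_3,\\
M_{22}=4\zeta_3-\frac{10}3-4l,\qquad M_{23}=\frac{16}5\zeta_3-\frac{17}5-4l.
\end{gather*}
To the order needed, the first term of (\ref{rule}) is $-\ep\tau M_{11}/T+\ep^2M_{22}/\tau$ for $P=z$, and is negligible for $P=z^2$. For $P=Bz^i$, $i=1,2$, it is $\ep^2\tau M_{12}/T-i\,\ep^3M_{23}/\tau$.

For the second term of (\ref{rule}) we expand (\ref{N}),
\[
z=-\frac{\ep\,(T-s)}{\tau s}\Big[1+\frac{T(s-\ep)^2}{3\tau}+\dots\Big],
\]
where the omitted terms have total degree at least four in $s$ and $\ep$. With $\Lambda=\ln2\ep$, the two terms together give
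\begin{align}
[z]&=2\ep(\Lambda-1)+\frac{\ep^2}\tau\Big(2\Lambda-\frac{19}3+4\zeta_3\Big)+\dots,\qquad [z^2]=2\ep+\dots,\nonumber\\
[Bz]&=-2-\frac{2\ep}\tau+\ep^2\Big(\frac{10}9-\frac43\Lambda\Big)
+\frac{\ep^3}\tau\Big(\frac{238}{45}-\frac{16}5\zeta_3-\frac83\Lambda\Big)+\dots,\\
[Bz^2]&=1-\ep^2\Big(\frac1{\tau^2}+\frac59+\frac43\Lambda\Big)
+\frac{\ep^3}\tau\Big(\frac{301}{45}-\frac{32}5\zeta_3-\frac{20}3\Lambda\Big)+\dots\nonumber
\end{align}
Inserting these and $[1]=\tau-\ep$ into (\ref{RE}), we obtain
\begin{align}
[R]={}&-\frac{1+4x\ep}{\tau\ep^2}
+2x\Big[1+\frac\ep\tau\Big(\frac23\Lambda-\frac{20}9\Big)+\frac{\ep^2}{\tau^2}\Big(\frac{83}{45}+\frac45\zeta_3-\frac43\Lambda\Big)+\dots\Big]\nonumber\\
&+\frac1\tau\Big(\frac43\Lambda+\frac{20}9\Big)+\frac\ep{\tau^2}\Big(\frac{32}3\Lambda-\frac{721}{45}+\frac{32}5\zeta_3\Big)+\dots
\label{Rint}
\end{align}
The poles agree with those found independently from the real part (\ref{poles}).

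\paragraph{Half-integer powers.}
Near $j\pi$ we put $s=j\pi+\ep/2+\varphi$, $S=\sin^2(\ep/2)$ and $Q=Q_j=\pi j(k-j)/k$. Then
\[
\frac1B=q=q_0+q_1\varphi-\frac{\varphi^2}T,\qquad q_0=\frac{Q\tau+\tau\ep/2+\ep^2/4}T,\qquad q_1^2=1-\frac{4q_0}T.
\]
With $D=\sin^2\varphi-S+\nu q$ we have $Bz=-\nu/D$ and $Bz^2=-\nu^2\partial_\nu D^{-1}$, both at $\nu=\sin\ep$. The poles lie at $\varphi=O(\sqrt\ep)$. Completing the square in $D$ and expanding in the remaining terms $-\varphi^4/3+2\varphi^6/45$, one finds $\{1/D\}_j=\pi\Delta^{-1/2}$ with
\[
\Delta=\nu q_0-S+\nu^2\Big(q_0^2-\frac14\Big)+\nu S\Big(\frac1T-2q_0\Big)+\nu^3\Big(\frac{5q_0^2}T-q_0\Big)+O(\ep^4).
\]
In an additional factor $q$ one may replace $\varphi\to-\ep q_1/2$ and $\varphi^2\to-\ep Q$, to first order in $\ep$. Hence
\begin{align}
\{Bz\}_j&=-\pi\sin\ep\,\sqrt{\frac T{\tau Q\ep}}\;\Big[1+Q\ep+\Big(\frac{4Q}\tau-\frac23\Big)\ep^2+\dots\Big]^{-1/2},\nonumber\\
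\{Bz^2\}_j&=-\frac12\Big[1+Q\ep+\Big(\frac{9Q}\tau-1-Q^2\Big)\ep^2+\dots\Big]\{Bz\}_j,\\
\{z\}_j&=Q\Big[1+\frac{2\ep}\tau+\dots\Big]\{Bz\}_j,\qquad \{z^2\}_j=-\frac Q2\,[1+\dots]\,\{Bz\}_j.\nonumber
\end{align}
Eq.~(\ref{RE}) then gives
\begin{align}
\{R\}_j=-\frac\pi{\tau\sqrt{Q\ep}}\bigg\{&2x\Big[1+\frac\ep2\Big(Q-\frac1\tau\Big)
+\ep^2\Big(\frac3{8\tau^2}-\frac Q{4\tau}-\frac{Q^2}8-\frac16\Big)+\dots\Big]\nonumber\\
&+\frac1{2\ep}\Big[1+\frac\ep2\Big(Q+\frac1\tau\Big)
+\ep^2\Big(\frac{45Q}{4\tau}-\frac9{8\tau^2}-\frac{9Q^2}8-\frac12\Big)+\dots\Big]\bigg\}.
\label{Rhalf}
\end{align}

\paragraph{Result.}
Let $L=\ln2\beta-\gamma$. Under the integral in (\ref{master}), $\ep^n\Lambda$ becomes $n!\,\beta^{n+1}(L+H_n)$, with $H_n$ the harmonic numbers. From (\ref{Rint}) and (\ref{Rhalf}),
\begin{align}
K_k={}&1+\frac\beta{k\pi}\Big(\frac43L-\frac49\Big)
+\Big(\frac\beta{k\pi}\Big)^2\Big(\frac83L+\frac{24}5\zeta_3-\frac{269}{90}\Big)\nonumber\\
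&-\frac1{2\sqrt{k\beta}}\sum_{j=1}^{k-1}\frac1{\sqrt{j(k-j)}}\bigg[1+\frac\beta4\Big(3Q_j-\frac1{k\pi}\Big)\nonumber\\
&\hspace{3.2cm}+\frac{\beta^2}{32}\Big(\frac9{k^2\pi^2}+\frac{78Q_j}{k\pi}-15Q_j^2-12\Big)\bigg]+O(\beta^{5/2}).
\label{KE}
\end{align}
The orders $\beta^{-1/2}$ and $\beta^0$ reproduce the Lebedev-Ritus result (\ref{LR}). For $k=1$ the sum is empty and the error is $O(\beta^3\ln\beta)$. In particular, the $\sqrt\beta$ term fitted in \cite{ds} is absent.

\section{Inclusion of a Magnetic Field}

For any $r$, the logarithmic terms are known to all orders without further integration. Write $g=xg_1+g_0$ in (\ref{struct}). Eqs.~(\ref{R}) and (\ref{res}) give
\[
g_1=-4r^2-\frac43(5r^2-1)\,b\,\ep+O(\ep^2),\qquad g_0=\frac43(1+7r^2)\,b+O(\ep).
\]
The logarithm produced by $g_1(\tau)=-4r^2$ cancels the one in the last term of (\ref{master}). The full coefficient of $\ln\beta$ in $K_k$ is therefore
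\begin{equation}
\frac12\sum_{n\ge0}G^{(n)}(k\pi)\,\beta^{n+1},\qquad G=g_1'+g_0,
\label{logs}
\end{equation}
with the same elementary function $G(T)$ for all $k$. For example, at $r=0$, where $d=\cot T-1/T$,
\begin{equation}
G=\frac4{3T}\Big[2+\frac6{Td}+\frac4{d^2}\Big(1+\frac1{T^2}\Big)+\frac5{Td^3}+\frac2{d^4}\Big],
\end{equation}
and (\ref{logs}) begins with $\frac{4\beta}{3\tau}+\frac{8\beta^2}{3\tau^2}+\frac{16\beta^3}{3\tau}$.

The function $G$ has fourth-order poles at the positive roots of $\cot T=r\coth rT$. They come from the last term of $\Res Bz^2$, whose coefficient in $R$ at such a root is $c'h-h'c=-fh\ne0$. There is a root between $k\pi$ and $(k+\frac12)\pi$, so the series (\ref{logs}) diverges factorially for all $k$ and $r$. Its Borel transform has a singularity which lies closer than the neighbouring Schwinger exponentials. For $r=0$ and $k=1$ this is the root $T\approx4.493$ of $\tan T=T$.

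The leading non-logarithmic terms are also simple. Eqs.~(\ref{small}) and (\ref{rule}) give $[Bz]=-2(1+b\ep)$ and $[z]=\ep(2\ln\ep-\mu_k)$, up to $O(\ep^2\ln\ep)$. The term of order $x\ep^0$ in $\rho_k$ is then
\[
2x\,[b\tau+r^2(\mu_k-2-2\ln\ep)].
\]
In (\ref{master}) both $\mu_k$ and $\chi$ cancel, leaving $b\tau+r^2/2$. Near $s=j\pi+\varphi$ we have $z\simeq-\ep/(\ep+B_j\varphi^2)$, so that to leading order $\{z\}_j=-2\{z^2\}_j=-\pi\sqrt{\ep/B_j}$ and
\[
\{R\}_j\simeq-\frac\pi{\sqrt{B_j\ep}}\Big[2x(bB_j-r^2)+\frac{bB_j-2r^2}{2\ep}\Big].
\]
Altogether,
\begin{align}
K_k={}&-\frac{(\pi r)^{3/2}\coth k\pi r}{2\sqrt\beta}\sum_{j=1}^{k-1}\sqrt{\coth j\pi r+\coth(k-j)\pi r}\nonumber\\
&+k\pi r\coth k\pi r+\frac{r^2}2+O(\sqrt\beta),\nonumber\\
K_1={}&\pi r\coth\pi r+\frac{r^2}2+\frac43(1+r^2)\,r\coth(\pi r)\,\beta\ln\beta+O(\beta).
\label{KH}
\end{align}

The constant terms allow a physical check. In units of $(eE)^2/8\pi^3$, the one-loop prefactor is $(\pi r/k)\cosh(k\pi r)/\sinh(k\pi r)$. The term $k\pi r\coth k\pi r$ multiplies it by $1+k^2\alpha\pi$, as for $r=0$. The term $r^2/2$ is exactly what one gets by multiplying the argument of the spin factor $\cosh(k\pi r)$ by $1+\alpha/2\pi$. Thus (\ref{KH}) reproduces the anomalous magnetic moment of the electron.

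\section{Large Orders of the Weak-Field Expansion}

Finally we return to the purely magnetic Lagrangian of \cite{source}. In the normalization of \cite{ds},
\[
{\cal L}^{(2)}\sim\frac{\alpha m^4}{(4\pi)^3}\sum_{n\ge0}a_n\Big(\frac{eH}{m^2}\Big)^{2n+4}.
\]
For $r=0$, both $A$ and $B$ lie in the lower half plane whenever $s,t$ lie in the upper one. The ray in (\ref{L2}) can then be rotated through $0<\phi<\pi$. As a function of $\beta^2$, the integral is thus holomorphic in the plane cut along the positive axis, and real on the negative axis, which is the magnetic case. By Watson's lemma its weak-field expansion holds uniformly up to the cut. As in \cite{ds} we use a dispersion relation. Cauchy's formula on the cut unit disc gives
\[
a_n=16(-1)^n\int_1^\infty dx\,x^{2n+1}\,W+O(1).
\]
Inserting $K_1$ from (\ref{KE}), we obtain
\begin{align}
a_n=(-1)^n\frac{16\,(2n+1)!}{\pi^{2n+2}}\bigg[1&-\frac{\frac43(H_{2n}-\ln2\pi)+\frac49}{2n+1}\nonumber\\
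&-\frac{\frac83(H_{2n-1}-\ln2\pi)-\frac{24}5\zeta_3+\frac{269}{90}}{2n(2n+1)}+O\Big(\frac{\ln n}{n^3}\Big)\bigg].
\label{an}
\end{align}
The leading factor is the one found in \cite{ds}. The first correction is $-\frac23\frac{\ln n}n$, in place of the fitted $-0.44/\sqrt n$.

For comparison, the value $|a_{15}|=1.43944\times10^{19}$ tabulated in \cite{ds} corresponds to $0.8868$ for the square bracket. Eq.~(\ref{an}) gives $0.8929$ with the first correction and $0.8898$ with both. The remaining difference has the size expected of the next order, whose logarithmic part is $\frac{16}3\pi^2(\ln2\pi-H_{28})/(31\cdot30\cdot29)\approx-0.004$ by (\ref{logs}).

\section{Summary}

The new discontinuity of the two-loop proper-time integrand at $T=k\pi$ is a single integral of the elementary function $R$. Together with the pole terms, it determines the complete weak-field expansion of each Schwinger prefactor, for any ratio $H/E$. Half-integer powers occur only for $k\ge2$, while logarithms occur for all $k$ and are generated by one elementary function.

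The $K_k$ are divergent series, and we have not addressed their resummation. Our results concern the two-loop order only, and leave the exponentiation conjecture open. They do suggest that numerical studies at higher loop orders should allow for logarithms in their fits.

\end{document}
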